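\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand\ol{\chi_{*}}
\newcommand\FF{\operatorname{FF}}
\newcommand\GG{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{An exponential lower bound for\\ on-line competitive coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The on-line chromatic number $\ol(G)$ is the number of colors needed to color a graph $G$ on-line when $G$ is known in advance up to isomorphism. Gy\'arf\'as, Kir\'aly and Lehel proposed in 1997 to measure on-line coloring algorithms against this parameter. We determine the best possible ratio in their model up to a polylogarithmic factor: every on-line algorithm, deterministic or randomized, uses $\Omega(n/\log n)$ colors on some graph $G$ of order $n$ with $\ol(G)=O(\log^2 n)$. We also show that, for every fixed $g\ge5$, the best guarantee for graphs of girth at least $g$ with $\ol\le k$ is $2^{\Theta(k)}$ colors. Thus no algorithm is polynomially on-line competitive, and the exponential growth in the girth five theorem of Gy\'arf\'as, Kir\'aly and Lehel is necessary. Whether some faster growing function of $\ol$ suffices for all graphs remains open.
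\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges. We put $[n]=\{1,\dots,n\}$, write $\log$ for the logarithm to base $2$, and write $\log^*n$ for the number of applications of $\log$ that bring $n$ down to at most $1$. The subgraph of $G$ induced by $X\subseteq V(G)$ is $G[X]$, and $\chi(G)$ is the chromatic number of $G$. A graph is {\em $d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. A {\em vertex cover} is a set of vertices meeting every edge. The {\em girth} is the length of a shortest cycle (infinite for forests), and $\GG_g$ denotes the class of graphs of girth at least $g$.

An {\em ordered graph} $(G,\pi)$ is a graph with an ordering $\pi=(v_1,\dots,v_n)$ of its vertices. An {\em on-line algorithm} $A$ colors $G$ properly in this order, and the color of $v_t$ may depend only on the adjacencies among the first $t$ positions. There is no restriction on running time. Let $A(G,\pi)$ be the number of colors used. A randomized algorithm is a random deterministic one, and in that case $A(G,\pi)$ is the expected number of colors on the fixed input $(G,\pi)$. The algorithm {\em First-Fit}, denoted by $\FF$, gives each vertex the least positive integer that is not on an earlier neighbor.

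No on-line algorithm stays within a function of $\chi$, even on forests. Halld\'orsson and Szegedy~\cite{hs} showed that $\Omega(n/\log n)$ colors can be forced on graphs of order $n$ with chromatic number $O(\log n)$. A fairer benchmark is the {\em on-line chromatic number}
\[
\ol(G)=\min_{A}\max_{\pi}A(G,\pi),
\]
where $A$ ranges over deterministic algorithms. Here the algorithm may be designed for $G$, but it is not told which vertex of $G$ is arriving. Note that $\ol$ does not increase on passing to an induced subgraph, since that subgraph can be presented first.

Following Gy\'arf\'as, Kir\'aly and Lehel~\cite{gkl}, an algorithm $A$ is {\em on-line competitive} on a class $\GG$ if there is a function $f$ with $A(G,\pi)\le f(\ol(G))$ for all $G\in\GG$ and all $\pi$. We call $f$ a {\em binding function} of $A$. The central problem of this model is the following.

\begin{prob}[see \cite{gkl,mw}]\label{gklprob}
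Is there an on-line competitive algorithm on the class of all graphs?
\end{prob}

The earliest positive result concerns forests.

\begin{thm}[Gy\'arf\'as and Lehel \cite{gl}]\label{forest}
If $F$ is a forest, then $\ol(F)=\max_\pi\FF(F,\pi)$.
\end{thm}

Binding functions have also been found for the following classes, where $P_t$-free means having no induced path on $t$ vertices.
\begin{description}
\item[(1)] Gy\'arf\'as, Kir\'aly and Lehel~\cite{gkl} showed that First-Fit has an exponential binding function on $\GG_5$.
\item[(2)] Broersma, Capponi and Paulusma~\cite{bcp} obtained $8k+8$ for $P_7$-free bipartite graphs.
\item[(3)] Micek and Wiechert~\cite{mw} obtained $6(k+1)^2$ for $P_9$-free bipartite graphs.
\end{description}

On the negative side, Micek and Wiechert~\cite{mw} remarked that they knew of no promising approach, and we are not aware of any superlinear lower bound on binding functions. The lower bounds of Halld\'orsson~\cite{h} and Faghfoor Maghrebi~\cite{fm} for known graphs do not provide one. They show that $\ol$ can be much larger than $\chi$, whereas here we need hard inputs on which $\ol$ is small. We study the quantitative form of Problem~\ref{gklprob}.

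\begin{quest}\label{quant}
How small can an on-line algorithm keep the ratio $A(G,\pi)/\ol(G)$ on graphs of order $n$? Can a binding function be linear or polynomial, on all graphs or at least on $\GG_5$?
\end{quest}

Our first theorem answers the first part up to a polylogarithmic factor.

\begin{thm}\label{main}
Let $n$ be sufficiently large. For every deterministic or randomized on-line algorithm $A$, there is an ordered graph $(G,\pi)$ of order $n$ such that
\[
\chi(G)\le31\log n,\qquad \ol(G)\le 6000\log^2n,\qquad A(G,\pi)\ge\frac{n}{31\log n}.
\]
\end{thm}

So every algorithm has ratio $\Omega(n/\log^3n)$, while every algorithm trivially has ratio at most $n$. Our second theorem converts any lower bound for ordinary on-line coloring into a lower bound on binding functions.

\begin{thm}\label{transfer}
Let $g\ge5$, and let $N$ be sufficiently large in terms of $g$. To each ordered graph $(H,\sigma)$ of order $N$ one can assign an ordered graph $(\widehat H,\widehat\sigma)$ of order at most $N^{3g}$ so that the following hold.

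(A) $\widehat H\in\GG_g$ and $\chi(\widehat H)\le\chi(H)$.

(B) $\ol(\widehat H)\le\chi(H)+160g\log N$.

(C) For every deterministic or randomized on-line algorithm $A$, there is an on-line algorithm $B$ of the same kind with $B(H,\sigma)\le A(\widehat H,\widehat\sigma)$ for all $(H,\sigma)$ of order $N$.
\end{thm}

Theorem~\ref{transfer} can be combined with Theorem~\ref{main}, and also with the following recent result, which we use only for part (B) of Theorem~\ref{girth}.

\begin{thm}[Faghfoor Maghrebi {\cite[Theorem 1.1]{fm}}]\label{three}
For $N\ge2^{406}$ and every deterministic or randomized on-line algorithm $B$, there is a $3$-colorable ordered graph $(H,\sigma)$ of order $N$ with $B(H,\sigma)\ge N^{1/(\log^*N+3)}$.
\end{thm}

These combinations give a negative answer to the second part of Question~\ref{quant}. They also show that the best binding function on $\GG_g$ is $2^{\Theta(k)}$ for each fixed $g\ge5$.

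\begin{thm}\label{girth}
Let $g\ge5$, let $k$ be sufficiently large in terms of $g$, and let $A$ be a deterministic or randomized on-line algorithm.

(A) There is an ordered graph $(G,\pi)$ with $G\in\GG_g$, $\ol(G)\le k$ and $A(G,\pi)\ge2^{k/(200g)}$. First-Fit uses at most $k2^k$ colors on every graph in $\GG_g$ with $\ol\le k$.

(B) There is a $3$-colorable ordered graph $(G,\pi)$ with $G\in\GG_g$, $\ol(G)\le k$ and $A(G,\pi)\ge2^{k/(200g(\log^*k+4))}$.
\end{thm}

\begin{proof}
Put $N=\lfloor2^{k/(170g)}\rfloor$, and let $B$ be the algorithm obtained from $A$ by Theorem~\ref{transfer}. If $H$ has order $N$ and $\chi(H)\le31\log N$, then
\[
\ol(\widehat H)\le(31+160g)\log N\le170g\log N\le k .
\]
By Theorem~\ref{main}, we can choose such an $(H,\sigma)$ with
\[
A(\widehat H,\widehat\sigma)\ge B(H,\sigma)\ge \frac N{31\log N}\ge2^{k/(200g)}.
\]
This is the lower bound in (A). The upper bound is Lemma~\ref{upper} below. For (B), choose $(H,\sigma)$ by Theorem~\ref{three} instead. Then $\widehat H$ is $3$-colorable, and the bound follows from $N\ge2^{k/(200g)}$ and $\log^*N\le\log^*k+1$.
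\end{proof}

These results do not decide Problem~\ref{gklprob} itself. They show that any positive solution has an at least exponential binding function.

The proofs use random edges to make the vertices recognizable. An algorithm that knows $G$ can tell which vertex is arriving once the graph around that vertex is dense enough, and it can then follow a fixed coloring of $G$. The vertices it cannot recognize are handled by First-Fit. An algorithm that does not know $G$ has nothing with which to compare the random edges.

Section 2 develops this recognition argument and the facts we need about First-Fit. Theorems~\ref{main} and~\ref{transfer} are proved in Sections 3 and 4, and Section 5 discusses what remains open.

\section{Preliminaries}

Let $G$ be a graph and $X\subseteq V(G)$. An {\em embedding} of $X$ is an injection $\varphi:X\to V(G)$ such that $uv\in E(G)$ if and only if $\varphi(u)\varphi(v)\in E(G)$, for all $u,v\in X$. It {\em moves} $v$ if $\varphi(v)\ne v$. We say that $X$ {\em pins} a vertex $v\in X$ if no embedding of $X$ moves $v$. Since embeddings restrict to embeddings, if $X$ pins $v$, then so does every superset of $X$.

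A sequence $(w_1,\dots,w_m)$ of distinct vertices is {\em ambiguous} if, for each $i\in[m]$, the set $\{w_1,\dots,w_i\}$ does not pin $w_i$. We identify such a sequence with the ordered subgraph it induces.

\begin{lem}\label{recognize}
If First-Fit uses at most $r$ colors on every ambiguous sequence of $G$, then $\ol(G)\le\chi(G)+r$.
\end{lem}

\begin{proof}
Fix a proper coloring $c$ of $G$ with $\chi(G)$ colors. At time $t$, the algorithm lists all isomorphisms from the graph seen so far onto induced subgraphs of $G$. If the list is nonempty and all its members send the newest vertex to the same vertex $z$, the algorithm uses the color $c(z)$. Otherwise it calls the newest vertex {\em unrecognized}. It colors the unrecognized vertices by First-Fit among themselves, with a separate palette.

Suppose that $G$ is presented in the order $v_1,\dots,v_n$. The list at time $t$ corresponds to the embeddings of $\{v_1,\dots,v_t\}$, one of which is the identity. Thus the first case occurs exactly when this set pins $v_t$, and then $z=v_t$. Hence the coloring is proper. An unrecognized $v_t$ is not pinned by any subset of $\{v_1,\dots,v_t\}$. So the unrecognized vertices, in their order of arrival, form an ambiguous sequence and receive at most $r$ colors.
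\end{proof}

The next lemma records two standard bounds for First-Fit. The second is due to Irani~\cite{i}.

\begin{lem}\label{ff}
Let $(G,\pi)$ be an ordered graph of order $n\ge1$.

(1) If $G$ has a vertex cover $C$, then $\FF(G,\pi)\le|C|+1$.

(2) If $G$ is $d$-degenerate with $d\ge1$, then $\FF(G,\pi)\le2d(\log n+1)$.
\end{lem}

\begin{proof}
Any two color classes of First-Fit are joined by an edge. So at most one class avoids $C$, which gives (1).

For (2), let $X_i$ be the set of vertices with color greater than $2di$. Each vertex of $X_{i+1}$ has at least $2d$ neighbors in $X_i\setminus X_{i+1}$, and $G[X_i]$ has at most $d|X_i|$ edges. Hence $|X_{i+1}|\le|X_i|/2$, and $X_i$ is empty for $i=\lfloor\log n\rfloor+1$.
\end{proof}

An exponential bound for girth five is due to Gy\'arf\'as, Kir\'aly and Lehel~\cite{gkl}. We include a proof of the form used above.

\begin{lem}\label{upper}
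If $G\in\GG_5$ and $\ol(G)\le k$, then $\FF(G,\pi)\le k2^k$ for every $\pi$.
\end{lem}

\begin{proof}
Let $T_0$ be a single vertex, called the root, and obtain $T_i$ from $T_{i-1}$ by attaching a new leaf to every vertex. Then $T_k$ has $2^k$ vertices and height $k$. If its vertices are presented in the reverse order of their creation, First-Fit gives the root color $k+1$. So $\ol(T_k)\ge k+1$ by Theorem~\ref{forest}.

Suppose that First-Fit gives some vertex of $G$ a color greater than $k2^k$. Starting with this vertex as the root, we build an induced $T_k$ one vertex at a time, so that vertices at depth $i$ have color greater than $(k-i)2^k$. Let $u$ be a chosen vertex at depth $i<k$ that needs another child. It has at least $2^k$ neighbors of color greater than $(k-i-1)2^k$. Since $G$ has no cycle of length $3$ or $4$, each other chosen vertex is equal or adjacent to at most one neighbor of $u$. Fewer than $2^k$ vertices have been chosen, so a suitable child exists. We obtain an induced $T_k$, contrary to $\ol(G)\le k$.
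\end{proof}

The last lemma supplies independence in our probability estimates.

\begin{lem}\label{third}
Let $\varphi$ be a map defined on a finite set $Y$, with $\varphi(y)\ne y$ for all $y\in Y$. Then there is $Y'\subseteq Y$ with $|Y'|\ge|Y|/3$ and $\varphi(Y')\cap Y'=\emptyset$.
\end{lem}

\begin{proof}
Form a graph on $Y$ by joining $y$ to $\varphi(y)$ whenever $\varphi(y)\in Y$. No subgraph has more edges than vertices, so this graph is $2$-degenerate and hence $3$-colorable. Take a largest color class.
\end{proof}

For an injection $\varphi$ on vertices and a pair $e=uv$, we write $\varphi(e)$ for the pair $\varphi(u)\varphi(v)$.

\section{Proof of Theorem~\ref{main}}

We use a randomized version of the construction of Halld\'orsson and Szegedy~\cite{hs}, and delete each of its edges with probability $1/2$. Put
\[
q=\lceil15\log n\rceil\qquad\text{and}\qquad s=\lceil13\log n\rceil .
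\]
The vertices are $v_1,\dots,v_n$, and $\pi$ is this order. Choose the following independently and uniformly at random.
\begin{itemize}
\item For each vertex $v$, a {\em word} $x(v)=(x_1(v),\dots,x_q(v))\in\{0,1\}^q$.
\item For each vertex $v$, a {\em private coordinate} $j(v)\in[q]$.
\item For each pair $e$ of vertices, a {\em coin} $\xi_e\in\{0,1\}$.
\end{itemize}
A pair $v_av_t$ with $a<t$ is {\em eligible} if $x(v_a)$ and $x(v_t)$ differ in coordinate $j(v_a)$. The edges of $G$ are the eligible pairs $e$ with $\xi_e=1$.

The {\em label} of $v$ is $(j(v),x_{j(v)}(v))$. Two vertices with the same label do not form an eligible pair, so $\chi(G)\le2q\le31\log n$.

\begin{claim}\label{hard}
For every deterministic on-line algorithm, with probability at least $1-2/n$, no color is used more than $2q$ times on $(G,\pi)$.
\end{claim}

\begin{proof}
Number the colors in order of first use, so that they lie in $[n]$. The graph $G[\{v_1,\dots,v_t\}]$ does not depend on $j(v_t)$. Thus at step $t$ we may first reveal $x(v_t)$ and the coins of the pairs $v_av_t$ with $a<t$, then let the algorithm color $v_t$, and only then reveal $j(v_t)$.

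Fix a color and a set $S\subseteq[q]$ with $|S|\le q/2$. Whenever a vertex receives this color, its private coordinate lies in $S$ with conditional probability at most $1/2$. So the probability that the color is used at least $2q$ times, and that its first $2q$ vertices have their private coordinates in $S$, is at most $2^{-2q}$. There are at most $n2^q$ choices of the color and of $S$. Hence, except with probability $n2^{-q}\le1/n$, the first $2q$ vertices of every color used that often have more than $q/2$ distinct private coordinates.

Now fix a color and a step $t$, and condition on all earlier steps. Suppose that the earlier vertices of this color have more than $q/2$ distinct private coordinates, and select one such vertex for each of these coordinates. The selected vertices are adjacent to $v_t$ independently, each with probability $1/4$. So $v_t$ receives this color with probability at most $(3/4)^{q/2}\le n^{-3}$. Summing over colors and steps gives probability at most $1/n$.

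If neither of the two exceptional events occurs, then no color is used more than $2q$ times.
\end{proof}

We turn to $\ol(G)$. Call $(U,W)$ an {\em eligible biclique} if $U$ and $W$ are disjoint and every pair $uw$ with $u\in U$ and $w\in W$ is eligible. In the next two claims we fix the words and private coordinates arbitrarily, so that only the coins are random. The error terms do not depend on this choice. The first claim is proved by a union bound of the kind familiar from the asymmetry of random graphs~\cite{er}.

\begin{claim}\label{fewmoved}
With probability $1-o(1)$, there is no eligible biclique $(U,W)$ with $|U|=|W|=s$ for which some embedding of $U\cup W$ moves every vertex of $U$.
\end{claim}

\begin{proof}
Fix $(U,W)$ and an injection $\varphi:U\cup W\to V(G)$ moving every vertex of $U$. A pair $e=uw$ with $u\in U$ and $w\in W$ can satisfy $\varphi(e)=e$ only if $\varphi(u)=w$. There are at most $s$ such pairs. By Lemma~\ref{third}, there is a set $P$ of at least $(s^2-s)/3$ pairs between $U$ and $W$ with $\varphi(P)\cap P=\emptyset$.

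Condition on the coins of all pairs outside $P$. This decides which pairs of $\varphi(P)$ are edges, while the pairs of $P$ are still edges independently with probability $1/2$. So $\varphi$ is an embedding with probability at most $2^{-(s^2-s)/3}$. There are at most $n^{4s}$ choices of $U$, $W$ and $\varphi$, and $n^{4s}2^{-(s^2-s)/3}=o(1)$ because $s\ge13\log n$.
\end{proof}

A vertex $w'\ne w$ is a {\em near twin} of $w$ over $U$ if fewer than $s$ vertices of $U$ are adjacent to exactly one of $w$ and $w'$.

\begin{claim}\label{twins}
With probability $1-o(1)$, there is no eligible biclique $(U,W)$ with $|U|=4s$ and $|W|=3s$ in which every vertex of $W$ has a near twin over $U$.
\end{claim}

\begin{proof}
Suppose that such a biclique exists. By Lemma~\ref{third}, there is a set $W'\subseteq W$ of size $s$ such that every $w\in W'$ has a near twin $w'\notin W'$ over $U$. We bound the probability of this configuration.

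Fix an eligible biclique $(U,W')$ of these sizes and the map $w\mapsto w'$. Condition on the coins of all pairs that are not between $U$ and $W'$. This determines the neighbors in $U$ of each $w'$. For $w\in W'$, the number of vertices of $U$ adjacent to exactly one of $w$ and $w'$ is then binomial with parameters $4s$ and $1/2$, and these $s$ numbers are independent. By Hoeffding's inequality, each is less than $s$ with probability at most $e^{-s/2}$. There are at most $n^{6s}$ choices of $U$, $W'$ and the map, and $n^{6s}e^{-s^2/2}=o(1)$.
\end{proof}

Let $\mathcal E$ be the event that the conclusions of Claims~\ref{fewmoved} and~\ref{twins} both hold. In the next two claims we assume $\mathcal E$. The order of an ambiguous sequence may be unrelated to $\pi$.

\begin{claim}\label{nobiclique}
No ambiguous sequence contains an eligible biclique $(U,W)$ with $|U|=|W|=7s$.
\end{claim}

\begin{proof}
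Suppose that one does, and order $U$ and $W$ as in the sequence. By symmetry, we may assume that the $4s$-th vertex of $U$ precedes the $4s$-th vertex of $W$. Let $U_0$ consist of the first $4s$ vertices of $U$. Let $W_0$ consist of the first $s$ vertices of $W$, and $W_1$ of its last $3s$ vertices.

Take $w\in W_1$. It comes after all of $U_0\cup W_0$, so by ambiguity some embedding $\varphi$ of $U_0\cup W_0\cup\{w\}$ moves $w$. By Claim~\ref{fewmoved}, $\varphi$ moves fewer than $s$ vertices of $U_0$. Each remaining vertex of $U_0$ is adjacent to $w$ if and only if it is adjacent to $\varphi(w)$. Thus $\varphi(w)$ is a near twin of $w$ over $U_0$. This holds for every $w\in W_1$, so $(U_0,W_1)$ contradicts Claim~\ref{twins}.
\end{proof}

\begin{claim}\label{cover}
If $M$ is the vertex set of an ambiguous sequence, then $G[M]$ has a vertex cover of size at most $28qs$.
\end{claim}

\begin{proof}
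For each label $\ell$, let $M_\ell$ be the set of vertices of $M$ with that label. If $|M_\ell|<7s$, put $U_\ell=M_\ell$ and $W_\ell=\emptyset$. Otherwise, let $U_\ell$ consist of the first $7s$ vertices of $M_\ell$ in the order $\pi$, and let $W_\ell$ consist of the vertices of $M\setminus U_\ell$ that form an eligible pair with every vertex of $U_\ell$. By Claim~\ref{nobiclique}, $|W_\ell|<7s$.

Consider an edge $v_av_t$ of $G[M]$ with $a<t$, and let $\ell=(i,b)$ be the label of $v_a$. Then $x_i(v_t)\ne b$. If $v_a\notin U_\ell$, then $|U_\ell|=7s$ and all vertices of $U_\ell$ precede $v_t$ in $\pi$. Each of them has label $(i,b)$, so $v_t\in W_\ell$. Therefore the union of the sets $U_\ell\cup W_\ell$ over the $2q$ labels is a vertex cover, and its size is at most $2q\cdot14s$.
\end{proof}

By Claim~\ref{cover}, Lemma~\ref{ff}(1) and Lemma~\ref{recognize}, the event $\mathcal E$ implies
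\[
\ol(G)\le2q+28qs+1\le6000\log^2n .
\]
By Claims~\ref{hard}--\ref{twins}, for each deterministic algorithm, with probability $1-o(1)$ the event $\mathcal E$ holds and at least $n/(2q)$ colors are used. The error term is independent of the algorithm. Averaging over the random choices of $A$, if it makes any, we find an outcome $G$ in $\mathcal E$ with
\[
A(G,\pi)\ge(1-o(1))\frac n{2q}\ge\frac{n}{31\log n}.
\]
This proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{transfer}}

We replace the vertices of $H$ by large blocks and its edges by sparse random bipartite graphs, as in the sparse incomparability lemma of Ne\v set\v ril and R\"odl~\cite{nr}. Representing a block by a frequent color is a device also used for on-line lower bounds by Li~\cite{li} and Faghfoor Maghrebi~\cite{fm}. The main point here is the bound on $\ol$.

Put
\[
n=N^{3g},\qquad p=\frac{N^3}{n}=n^{-1+1/g}\le n^{-4/5},\qquad a=\left\lceil\frac{n}{2N^2}\right\rceil .
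\]

\begin{claim}\label{host}
There is a graph $R$ of order $n$ with the following properties.

(1) It has at most $n/(2N)$ cycles of length less than $g$.

(2) Any two disjoint sets of $a$ vertices are joined by an edge.

(3) If $D\subseteq V(R)$ is nonempty and $\varphi:D\to V(R)$ is an injection moving every vertex of $D$, then fewer than $13|D|$ edges $e$ of $R[D]$ satisfy $\varphi(e)\in E(R)$.
\end{claim}

\begin{proof}
Include each pair as an edge independently with probability $p$. We show that each property fails with probability $o(1)$ as $N\to\infty$.

The expected number of cycles of length less than $g$ is at most $g(np)^{g-1}=gn/N^3$, so (1) follows from Markov's inequality. Property (2) fails with probability at most $n^{2a}e^{-pa^2}$. This is $o(1)$, since $pa\ge N/2$ and $\ln n=3g\ln N$.

Suppose that (3) fails for $D$ and $\varphi$, and put $d=|D|$. A pair $e$ with $\varphi(e)=e$ has its ends exchanged by $\varphi$, so there are at most $d/2$ such pairs. Hence at least $12d$ edges $e$ of $R[D]$ have $\varphi(e)\in E(R)$ and $\varphi(e)\ne e$. By Lemma~\ref{third}, some set $P$ of $4d$ of them satisfies $\varphi(P)\cap P=\emptyset$. As $\varphi$ is injective, $P\cup\varphi(P)$ consists of $8d$ distinct edges.

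For a given $d$, there are at most $n^{2d}$ choices of $D$ and $\varphi$. The number of choices of $P$ is at most
\[
\binom{\binom d2}{4d}\le\left(\frac{ed}{8}\right)^{4d}\le n^{4d}.
\]
Therefore (3) fails with probability at most
\[
\sum_{d\ge1}\left(n^6p^8\right)^d\le\sum_{d\ge1}n^{-2d/5}=o(1).\qedhere
\]
\end{proof}

Fix such a graph $R$, the same for all $H$. Split its vertex set into $N$ parts of size $n/N$, and delete one vertex from each cycle of length less than $g$. The remaining parts $V_1,\dots,V_N$ have size at least $n/(2N)$ each. Fix an ordering of each $V_i$.

Let $(H,\sigma)$ be given, with $\sigma=(h_1,\dots,h_N)$. The graph $\widehat H$ has vertex set $V_1\cup\dots\cup V_N$. Its edges are the edges of $R$ between those pairs of parts $V_i,V_j$ for which $h_ih_j\in E(H)$. The order $\widehat\sigma$ lists $V_1,\dots,V_N$ in turn. Then $\widehat H\in\GG_g$, and giving each $V_i$ the color of $h_i$ shows that $\chi(\widehat H)\le\chi(H)$. This proves (A).

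\begin{claim}\label{rigid}
If $\widehat H[X]$ has minimum degree at least $27$, then $X$ pins each of its vertices in $\widehat H$.
\end{claim}

\begin{proof}
Let $\varphi$ be an embedding of $X$, and suppose that the set $D$ of vertices it moves is nonempty. Every edge of $\widehat H[D]$ is an edge of $R$ that $\varphi$ maps to an edge of $R$. By Claim~\ref{host}(3), $\widehat H[D]$ has fewer than $13|D|$ edges, so some $u\in D$ has at most $25$ neighbors in $D$. Hence $u$ has two neighbors $y,z\in X\setminus D$. Both are fixed by $\varphi$, so both are adjacent to $\varphi(u)\ne u$. Now $u,y,\varphi(u),z$ form a cycle of length $4$ in $\widehat H$, a contradiction.
\end{proof}

Every ambiguous sequence of $\widehat H$ induces a $26$-degenerate graph. Otherwise it would contain a set $X$ inducing minimum degree at least $27$, and by Claim~\ref{rigid} the last vertex of $X$ would be pinned by the initial segment ending at that vertex. Lemmas~\ref{recognize} and~\ref{ff}(2) now give
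\[
\ol(\widehat H)\le\chi(\widehat H)+52(\log n+1)\le\chi(H)+160g\log N,
\]
which is (B).

For (C), first let $A$ be deterministic. When $h_i$ arrives, the algorithm $B$ knows all edges of $\widehat H$ inside $V_1\cup\dots\cup V_i$, because $R$ is fixed. It presents $V_i$ to $A$. If $A$ has used at most $N$ colors so far, then $B$ gives $h_i$ a color that is most frequent on $V_i$. Otherwise $B$ gives $h_i$ a color that it has not used before. (It also uses new colors if the input has more than $N$ vertices.)

In the first case, the color of $h_i$ appears on at least $|V_i|/N\ge n/(2N^2)$ vertices of $V_i$, and hence on at least $a$ of them. Suppose that adjacent vertices $h_i$ and $h_j$ receive the same color. Then both were colored in the first case. By Claim~\ref{host}(2), an edge of $R$ joins a vertex of that color in $V_i$ to one in $V_j$. This edge belongs to $\widehat H$, which is impossible since $A$ colors properly. So $B$ colors properly too.

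If the second case never occurs, every color used by $B$ is also used by $A$. If it does occur, then $B(H,\sigma)\le N<A(\widehat H,\widehat\sigma)$. Thus (C) holds for deterministic $A$. For randomized $A$, apply the construction to each outcome of its random choices and take expectations. This proves Theorem~\ref{transfer}.\qed

\section{Remarks and Discussions}

Our bounds show that $\ol$ can grow exponentially under disjoint unions. With $g$, $k$ and $N$ as in the proof of Theorem~\ref{girth}, take the disjoint union of the graphs $\widehat H$ over all $(H,\sigma)$ of order $N$ with $\chi(H)\le31\log N$. Each of them has on-line chromatic number at most $k$. An optimal algorithm for the union must handle all of them, so the union has on-line chromatic number at least $2^{k/(200g)}$.

By Lemma~\ref{upper}, graphs of girth at least five cannot give a negative answer to Problem~\ref{gklprob}, or even a superexponential lower bound. It would be interesting to know whether $2^{O(k)}$ is a binding function on the class of all graphs, and what the exact power of $\log n$ is in the ratio of Question~\ref{quant}.

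Finally, Theorem~\ref{girth}(B) applies to $3$-colorable graphs, but our method gives no superlinear bound for bipartite graphs. Bipartite graphs of order $N$ can be colored on-line with $2\log N+1$ colors~\cite{lst}, which is below the bound in Theorem~\ref{transfer}(B). We do not know whether they admit a linear binding function.

\begin{thebibliography}{99}

\bibitem{bcp} H. J. Broersma, A. Capponi and D. Paulusma, A new algorithm for on-line coloring bipartite graphs, SIAM J. Discrete Math. 22 (2008), 72--91.

\bibitem{er} P. Erd\H os and A. R\'enyi, Asymmetric graphs, Acta Math. Acad. Sci. Hungar. 14 (1963), 295--315.

\bibitem{fm} S. Faghfoor Maghrebi, An $n^{1/O(\log^*n)}$ lower bound for online coloring of $k$-colorable graphs, arXiv:2611.29672, 2026.

\bibitem{gkl} A. Gy\'arf\'as, Z. Kir\'aly and J. Lehel, On-line competitive coloring algorithms, Technical Report TR-9703-1, 1997.

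\bibitem{gl} A. Gy\'arf\'as and J. Lehel, First fit and on-line chromatic number of families of graphs, Ars Combin. 29C (1990), 168--176.

\bibitem{h} M. M. Halld\'orsson, Online coloring known graphs, Electron. J. Combin. 7 (2000), R7.

\bibitem{hs} M. M. Halld\'orsson and M. Szegedy, Lower bounds for on-line graph coloring, Theoret. Comput. Sci. 130 (1994), 163--174.

\bibitem{i} S. Irani, Coloring inductive graphs on-line, Algorithmica 11 (1994), 53--72.

\bibitem{li} Y. Li, New bounds for online coloring three-colorable graphs, arXiv:2610.41516, 2026.

\bibitem{lst} L. Lov\'asz, M. Saks and W. T. Trotter, An on-line graph coloring algorithm with sublinear performance ratio, Discrete Math. 75 (1989), 319--325.

\bibitem{mw} P. Micek and V. Wiechert, An on-line competitive algorithm for coloring bipartite graphs without long induced paths, arXiv:1502.00859, 2015.

\bibitem{nr} J. Ne\v set\v ril and V. R\"odl, Chromatically optimal rigid graphs, J. Combin. Theory Ser. B 46 (1989), 133--141.

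\end{thebibliography}

\end{document}
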